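# Test of the helix string model with the jet handedness correlation in $Z^0\to q\bar q$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The evidence for a helical Lund string comes from comparisons of tuned generators with data. It is shown that single-particle spectra cannot establish the helix ordering, because a memoryless model reproduces them exactly. A correlation between triple products in opposite jets is constructed which does test the ordering. For a straight string, it vanishes in standard fragmentation up to a negligible misordering probability. In the helix model at high energy, it has a positive line centred on the pitch $S$, whatever the fragmentation function. The height of the line is obtained in closed form, with resonance decays included, and a pitch-independent sum rule is derived. The results are analytic, and no new fit to data is reported.

## 1 Introduction

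A helical structure of the colour field was proposed in [1]. In the variant of [2], the helix phase grows with the energy stored along the string. Its tune to DELPHI data [3] lowered the $\chi^2$ for 619 bins from 2453 to 1489, and gave $S=0.68\pm0.17$ rad/GeV. The mean transverse momentum as a function of scaled momentum was put forward as the strongest indication.

A later tune [4] confirmed the gain, but returned $S=0.918(4)$ or $0.54(1)$ rad/GeV depending on the input distributions. The azimuthal power spectrum $S_E$ differs from the standard prediction by a few percent in simulated $Z^0$ decays [2]. ATLAS found features in it consistent with a helix [5], but their interpretation requires a generator baseline. Subsequent work has concentrated on a quantized version of the model [6,7].

Here we construct a test in which neither the baseline nor the position of the signal depends on a tune. It combines the spectral idea of [1,2] with jet handedness [8,9]. Handedness correlations between jets were introduced for other purposes in [10,11], and versions built from summed momenta in [12]. To our knowledge, they have not been calculated for a helical string.

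Section 2 defines the model, and Section 3 examines the inclusive spectra. The observable and its baseline are given in Section 4, and the helix signal in Section 5. The proofs are in the Appendix.

## 2 Helix string model

Consider a straight $q\bar q$ string of mass $W$, at rest along the $z$ axis. The direct hadrons have ranks $j=1,\dots,n$, counted from the forward end. Transverse vectors are written as complex numbers, with $k\wedge k'=\mathrm{Im}(k^*k')$. The model is

$$p_{Tj}=k_j-k_{j-1},\qquad k_j=r_j\,e^{i[\Phi_0+hS(E_1+\dots+E_j)]},\qquad k_0=k_n=0. \tag{1}$$

The phase $\Phi_0$ is uniform, and the handedness $h=\pm1$ is common to the whole string. The radii $r_j$ are independent, identically distributed and bounded, with mean $r$.

The signal is calculated under two assumptions.

**(A) Iterative cascade.** The pairs (species, $z_j$) are independent and identically distributed, and independent of $h$, $\Phi_0$ and the radii. There are finitely many species, at least one of them stable. For each species, $z$ has an arbitrary density on $(0,1)$. Put

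$$\bar z=1-z,\qquad \xi_0=1,\qquad \xi_j=\xi_{j-1}\bar z_j,\qquad x_j=\xi_{j-1}z_j .$$

At fixed rank, $E_j-x_jW/2\to0$ in probability as $W\to\infty$. The same holds from the other end, with independent variables.

Apart from the neglect of flavour correlations, this describes the algorithm in Appendix A of [2]. That algorithm draws $z$ from the Lund function with $p_T$ replaced by $r$, then adjusts the momentum at fixed energy. At fixed rank, the adjustment changes $p^+=E+p_z$ by $O(1/W)$.

**(B) Decays.** Hadrons decay independently, isotropically and with mirror symmetry, into a bounded number of particles. A stable descendant $d$ of hadron $j$, written $d\in j$, has

$$p_d^+=\zeta_d\,p_j^+,\qquad p_{Td}=\zeta_d\,p_{Tj}+q_d,\qquad \sum_{d\in j}\zeta_d=1 .$$

For an unstable hadron, each $\zeta_d$ has a density. We write $s=1$ for a stable hadron and $s=0$ otherwise, and $G=\sum_d\zeta_d^2$.

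The *collinear model* is obtained by setting $E=|p_z|=xW/2$ for every particle, with $x_d=\zeta_dx_j$. The pitch then enters only through $\lambda=SW/2$.

In this model the $q_d$ may also contain any bounded recoil, arbitrarily correlated within a jet. Given the species, $z_j$ and $\zeta_d$, their joint law need only be invariant under transverse rotations and reflections, and independent of the helix and of the other jet.

## 3 Information contained in inclusive spectra

On a straight string, $k_j$ is the total transverse momentum of the first $j$ hadrons. Let $R_j$ be the reflection in the plane containing the axis and $k_j$, or in a fixed plane through the axis if $k_j=0$.

We call a model **unordered** if, for every $j$, applying $R_j$ to all hadrons of rank above $j$ preserves its law. The sense of rotation from one break-up to the next is then a fair coin. The transformation is the pivot move of polymer physics [13].

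A pivot preserves all $|k_l|$ and $|p_{Tl}|$. Standard Lund fragmentation is therefore unordered for any isotropic distribution of the break-up momenta.

**Theorem 1.** *Take any parton configuration, with any number of gluon kinks, and any implementation of helix fragmentation followed by independent decays. There is a momentum-conserving Markov chain with exactly the same inclusive spectrum for every direct and final species. Its state consists only of the four-momentum already used and the last break-up flavour. For a straight string with $h=\pm1$ equally likely, the chain is unordered.*

Thus $\langle p_T\rangle(x_p)$, taken about an axis fixed by the partons, can test a relation between $|p_T|$ and $E$. It cannot test whether successive break-ups follow a helix. The theorem does not cover event shapes, or the shift of an axis reconstructed from hadrons.

## 4 Test setup and strategy

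Let $F$ and $B$ be the sets of stable particles with $p_z>p_0$ and $p_z<-p_0$. Put $x_d=2E_d/W$ and $x_0=2p_0/W$, and fix $0<\nu\le1$. In each set, form

$$\mathbf P_1=\sum_d\mathbf p_d,\qquad \mathbf P_2=\sum_dx_d\,\mathbf p_d,\qquad \mathbf P_3=\sum_dx_d^\nu\sin(\omega E_d)\,\mathbf p_d .$$

The observable is

$$\chi(\omega)=\frac2W\,\mathbf P_1\cdot(\mathbf P_2\times\mathbf P_3),\qquad H(\omega)=\langle\chi_F(\omega)\,\chi_B(\omega)\rangle. \tag{2}$$

It requires no reconstruction of ranks or resonances. The axis enters only in the selection of particles.

Call an event *separated* if every parent of a particle in $F$ has lower rank than every parent of a particle in $B$. Let $\eta$ be the probability that this fails.

**Theorem 2.** *In any unordered model with decays (B), the product $\chi_F\chi_B$ is symmetrically distributed about zero on separated events. Hence, at any $W$,*

$$|P(\chi_F\chi_B>0)-P(\chi_F\chi_B<0)|\le\eta,\qquad |H|\le\sqrt{\eta\,\langle\chi_F^2\chi_B^2\rangle}. \tag{3}$$

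*For the standard iterative Lund cascade with parameters $a\ge0$ and $b$, and $y=4bp_0^2>a$,*

$$\eta\le\frac W{m_\pi}\left[\frac{y^ae^{-y}}{a!\,(1-a/y)}+\max_jP(m_{Tj}>2p_0)\right]. \tag{4}$$

The standard-fragmentation Ariadne tune of [3] has $a=0.41$, $b=0.85$ GeV$^{-2}$ and a Gaussian $p_T$ width of 0.362 GeV. For light hadrons at the $Z^0$ with $p_0=3$ GeV, Eq. (4) gives $\eta<2\times10^{-10}$. This number leaves out the generator-specific final joining step.

At fixed $\omega$, counting positive and negative products in $N$ events is therefore a binomial test with probability $1/2$, up to an error $N\eta$.

For events with showers and quark spin there is a weaker statement, which adapts the argument of [11]. Suppose the jets develop independently, given the flavour and the opposite helicities of the quark and antiquark. Since $\chi$ is a charge-blind pseudoscalar, CP gives the two jets opposite mean values, so $H\le0$. The helix will be seen to give the other sign.

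## 5 Results and comparison with earlier work

**Theorem 3.** *Assume (1), (A) and (B). Let $W\to\infty$ at fixed $x_0$ and fixed $0<S<\omega_{\max}$.*

*(a) Uniformly for $0\le\omega\le\omega_{\max}$,*

$$H(\omega)=\frac{r^4}{4}\,L^2\!\left(\frac W2(\omega-S)\right)+o(1). \tag{5}$$

*The function $L$, given in Eq. (10), is even and continuous, and vanishes at infinity.*

*(b) The height of the line is determined by*

$$\lim_{x_0\to0}L(0)=\frac{\langle z\bar z^\nu G\rangle\langle z^\nu s\rangle-\langle\bar z^{1+\nu}\rangle\langle z^\nu\bar z s\rangle\langle zG\rangle}{1-\langle\bar z^{1+\nu}\rangle}. \tag{6}$$

*For every fragmentation function and decay table, this is positive when $\nu$ is small enough. If the law of $z$ is the same for all species and $\nu=1$, it equals $\langle s\rangle\langle G\rangle\langle z\rangle\langle z\bar z\rangle>0$.*

*(c) Suppose $L\not\equiv0$. Let $\hat H$ be the sample mean over $N$ events, and let $\hat S$ be the centroid of $(\hat H-\frac12\max\hat H)_+$. For every $\delta>0$ there are constants $c,C>0$ such that, for all large $W$,*

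$$P\big(|\hat S-S|>\delta/W\big)\le CWe^{-cN}. \tag{7}$$

The fragmentation function and the decays affect the height and shape of the line, but not its centre. The variance of the radius drops out. The estimator $\hat S$ uses none of these quantities.

Parton radiation adds recoil and changes the pitch seen by a jet. The recoil allowed in Section 2 leaves (5) unchanged. Suppose also that, in part of the collinear sample, the pitch of one or both jets is multiplied by an independent positive factor with a continuous distribution. Those events contribute $o(1)$ to $H$, so the line is diluted but not displaced.

A signal remains even when the pitch is smeared in every event. Place the transverse momenta of a jet, taken about the string axis, head to tail in order of decreasing energy. The closed polygon has signed area

$$\mathcal A=\tfrac12\sum_{x_d>x_e>x_0}p_{Td}\wedge p_{Te}.$$

**Theorem 4.** *In the collinear model, replace $\lambda$ by $\sigma\lambda$. Let $\sigma>0$ be independent of all other variables, with finite mean and a density of bounded variation. Assume that $\langle|\ln z|\rangle$, $\langle|\ln\bar z|\rangle$ and $\langle\sum_d\zeta_d|\ln\zeta_d|\rangle$ are finite. Then the mean at fixed $h$ satisfies*

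$$\lim_{\lambda\to\infty}\lim_{x_0\to0}\langle\mathcal A\rangle_h=h\,\frac{\pi r^2}{4}\,\rho\,\kappa. \tag{8}$$

*Here $\rho=1/\langle-\ln\bar z\rangle$ is the rapidity density of direct hadrons, and*

$$\kappa=\Big\langle\sum_{d\in1,\;e\in2}\zeta_d\zeta_e\,\mathrm{sgn}(x_d-x_e)\Big\rangle>0 .$$

The limit depends on neither the pitch nor its smearing. For independently smeared jets, $\langle\mathcal A_F\mathcal A_B\rangle$ tends to its square.

| Method | Baseline without a helix | Helix prediction | Determination of $S$ |
|---|---|---|---|
| Tunes [3,4] | tuned generator | simulated | joint fit with the other parameters |
| Power spectrum [2,5] | tuned generator | simulated | comparison with a generator |
| $H(\omega)$, straight string | zero, within Eq. (3) | Eqs. (5), (6) | centre of the line, error $o(1/W)$ |

*Table 1: Comparison of the tests of the helix string model.*

The results have the following limits.

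- Theorems 2 and 3 concern straight strings. Recoil and pitch smearing are idealizations of a shower, and do not amount to a full treatment of gluon kinks.
- Theorem 3 is asymptotic. At the $Z^0$, where $\lambda\approx31$, its remainder has not been bounded numerically. The collinear formula (9) holds at every $\lambda$.
- The sum rule (8) is built up at energies near $1/S$, and needs these to be large compared with the transverse masses. At $S\approx0.7$ rad/GeV it is only a guide.

## 6 Conclusions

The inclusive spectra which favour the helix string are shared exactly by a memoryless model. On a straight string, the correlation (2) separates the helix from unordered fragmentation. Its baseline is fixed by a symmetry, and its signal is a positive line which determines $S$ at high energy without a fit of the fragmentation parameters.

This strengthens the test of the model, but it does not lower the $\chi^2$ of [3,4] or decide whether the helix exists. That requires a measurement of $H(\omega)$ in narrow light-quark two-jet events, with an assessment of the remaining shower and detector effects.

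## Appendix

### i/ Proof of Theorem 1

The construction is a discrete version of Markovian projection [14].

Let $Y_j$ consist of the four-momentum of the first $j$ hadrons and the flavour at break-up $j$. A step is a triple $(Y_{j-1},\text{species},Y_j)$. Let $\mathcal N$ be the mean counting measure of steps in the helix model. Write $\mathcal N=\mu K$, where $\mu$ is its marginal on the starting state and $K$ is a probability kernel.

Start a chain from the original initial law $\mu_0$, and iterate $K$ until the total four-momentum is reached. Let $K'$ be $K$ summed over species and restricted to non-final end states. Every non-final state is either initial or the end of a step, so $\mu=\mu_0+\mu K'$. Therefore

$$\mu=\sum_{l<M}\mu_0K'^{\,l}+\mu K'^{\,M}.$$

Each step adds an energy of at least $m_\pi$, so the last term vanishes for $M>W/m_\pi$. The chain thus terminates, its occupation measure is $\mu$, and its step measure is $\mathcal N$.

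A step determines the species and momentum of its hadron, so the direct spectra agree. Independent decays act linearly on these spectra, so the final spectra agree too.

On a straight string with equally likely $h$, the measure $\mathcal N$ is $O(2)$-invariant. Averaging over the group gives a covariant choice of $K$. Since $R_j$ fixes $Y_j$, the continuation from $Y_j$ has an $R_j$-invariant law. The chain is unordered. ∎

### ii/ Proof of Theorem 2

Let $J$ be the highest rank with a descendant in $F$, with $J=0$ if $F$ is empty. By (B), a pivot extended to the decay products still preserves the law. It changes no $E$ or $p_z$, so it preserves $J$ and the property of being separated.

On separated events with $J=j$, the pivot at $j$ leaves $F$ alone and reflects all of $B$. It therefore fixes $\chi_F$ and reverses $\chi_B$. Summing over $j$ proves the symmetry. The remaining events have probability $\eta$, and (3) follows, using the Cauchy–Schwarz inequality for $H$.

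The light-cone momenta $p^\pm=E\pm p_z$ of a parent are at least those of its descendants. A non-separated event therefore has ranks $i\le j$ with $p_i^->2p_0$ and $p_j^+>2p_0$. If $i=j$, then $m_{Ti}>2p_0$. Otherwise

$$\Gamma_i=\Big(\sum_{l\le i}p_l^-\Big)\Big(\sum_{l>i}p_l^+\Big)>4p_0^2 .$$

In the Lund cascade, $\Gamma_0=0$ and $\Gamma_i=\bar z(\Gamma_{i-1}+m_T^2/z)$, where $z$ has density proportional to $z^{-1}\bar z^ae^{-bm_T^2/z}$. For every $m_T$, this recursion preserves the density proportional to $\Gamma^ae^{-b\Gamma}$ [15]. It is also increasing in $\Gamma_{i-1}$. Comparison with a stationary chain driven by the same variables gives

$$P(\Gamma_i>4p_0^2)\le\frac1{a!}\int_y^\infty t^ae^{-t}dt\le\frac{y^ae^{-y}}{a!\,(1-a/y)},$$

where we used $t^a\le y^ae^{a(t-y)/y}$. A union bound over at most $W/m_\pi$ ranks gives (4). ∎

### iii/ Mean handedness of a jet

In the collinear model, consider

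$$Z=\tfrac12\sum_{d,e}c_{de}\,p_{Td}\wedge p_{Te}.$$

The coefficients $c_{de}$ are bounded, antisymmetric functions of the longitudinal variables. They vanish unless $x_d,x_e>x_0$. Define

$$U_{ij}=\sum_{d\in i,\;e\in j}\zeta_d\zeta_ec_{de},\qquad V_{uv}=U_{uv}-U_{u+1,v}-U_{u,v+1}+U_{u+1,v+1},$$

and $\tau_{uv}=x_{u+1}+\dots+x_v$. Then, for every $\lambda$ and $\Phi_0$,

$$\langle Z\rangle_h=h\,r^2\Big\langle\sum_{1\le u<v}V_{uv}\sin\lambda\tau_{uv}\Big\rangle. \tag{9}$$

To prove this, fix the longitudinal variables. Terms linear in the $q_d$ average to zero by rotation symmetry, and the terms $q_d\wedge q_e$ by reflection symmetry. Summation by parts turns the rest into

$$\tfrac12\sum_{i,j}U_{ij}(k_i-k_{i-1})\wedge(k_j-k_{j-1})=\sum_{1\le u<v}V_{uv}\,k_u\wedge k_v .$$

By (1), $k_u\wedge k_v=h\,r_ur_v\sin\lambda\tau_{uv}$, and $\langle r_ur_v\rangle=r^2$.

The sums stop at the first rank with $\xi_j\le x_0$. This rank has a geometrically bounded tail, so all averages converge absolutely. ∎

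### iv/ Proof of Theorem 3

**Reduction to the collinear model.** Each of $F$ and $B$ contains at most $1/x_0$ particles, all with bounded $p_T$. Hence $\chi$ is bounded uniformly in $W$ and $\omega$.

Keep the first $M$ ranks from each end. By (A) and (B), the values of $x_d$, $2p_{zd}/W$, $p_{Td}$ and $\sin\omega E_d$ for their descendants differ from the collinear ones by $o(1)$ in probability. This is uniform for $\omega\le\omega_{\max}$, and almost surely no $x_d$ lies on the cut.

The other hadrons carry energy $(\xi_M+\xi'_M)W/2+o(1)$, where the prime denotes the backward end. This is below $p_0$ with a probability tending to one as $M\to\infty$. The exact and collinear values of $H$ therefore differ by $o(1)$, uniformly in $\omega$.

Seen from the backward end, the break-up momenta are $-k_{n-j}$, with phases $\text{const}-hS(E'_1+\dots+E'_j)$. A rotation by $\pi$ about the $x$ axis makes this jet forward and conjugates its transverse vectors. It then has the form (1) with the same $h$.

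The quantity $\chi$ is rotation invariant, and the collinear jets are independent given $h$ and $\Phi_0$. By (9), $H=\langle\chi\rangle_{h=1}^2+o(1)$.

**Part (a).** Put $\Omega=\omega W/2$, and define the column vectors

$$w_j=(\alpha_j,\beta_j,\gamma_j)^T=\sum_{d\in j,\;x_d>x_0}\zeta_d\,(1,\;x_d,\;x_d^\nu\sin\Omega x_d)^T,\qquad X=\sum_jx_jw_j .$$

Expanding the triple product shows that $\chi$ has the form $Z$, with $U_{ij}=\det[w_i,w_j,X]$. Thus

$$V_{uv}=\det[w_u-w_{u+1},\;w_v-w_{v+1},\;X].$$

Only the third row depends on $\Omega$. Hence $V_{uv}=\sum_dC_{d;uv}\sin\Omega x_d$, where the coefficients do not depend on $\Omega$ or $\lambda$, and $\sum\langle|C_{d;uv}|\rangle<\infty$. By (9), we must evaluate the terms

$$\langle C_{d;uv}\sin\Omega x_d\,\sin\lambda\tau_{uv}\rangle .$$

If $(x_d,\tau_{uv})$ has a joint density, such a term is a Fourier transform of an integrable function on $\mathbb R^2$. By the Riemann–Lebesgue lemma it tends to zero as $\lambda\to\infty$, uniformly in $\Omega$. By absolute summability, so does the sum of all such terms.

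Given the species, every finite sequence $(x_1,\dots,x_l)$ has a joint density. Let $j$ be the parent of $d$.

- If $j$ is unstable, $\zeta_d$ has a density and is independent of these fractions. The pair $(x_d,\tau_{uv})$ then has a density.
- If $j$ is stable, $x_d=x_j$. The linear forms $x_j$ and $\tau_{uv}$ are linearly independent, and so have a joint density, unless $(u,v)=(j-1,j)$.

Only this exceptional case survives, and it requires $j\ge2$. For $x_j>x_0$ we have $\alpha_j=1$ and $\beta_j=x_j$. The coefficient of $\gamma_j$ in $V_{j-1,j}$ is

$$D_j=\det\begin{pmatrix}\alpha_{j-1}-1&1-\alpha_{j+1}&X_1\\ \beta_{j-1}-x_j&x_j-\beta_{j+1}&X_2\\-1&1&x_j\end{pmatrix}.$$

Define

$$L(t)=\Big\langle\sum_{j\ge2}s_j\,\mathbf 1_{x_j>x_0}\,x_j^\nu\,D_j\cos tx_j\Big\rangle. \tag{10}$$

This is the cosine transform of an integrable function, so it is even and continuous and vanishes at infinity. The product formula for sines gives

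$$\langle\chi\rangle_h=\tfrac12hr^2\,[L(\Omega-\lambda)-L(\Omega+\lambda)]+o(1). \tag{11}$$

The second term vanishes uniformly for $\Omega\ge0$, which proves (5).

If the pitch is multiplied by an independent $\sigma>0$ without atoms, then $\sup_\Omega P(|\Omega-\sigma\lambda|<T)\to0$ for every $T$. Hence $\sup_\Omega\langle|L(\Omega-\sigma\lambda)|\rangle\to0$. With (11) and the boundedness of $\chi$, this proves the statement about dilution in Section 5.

**Part (b).** As $x_0\to0$, we have $\alpha_j\to1$, $X_1\to1$ and $\beta_j\to x_jG_j$. Therefore

$$D_j\to x_{j-1}G_{j-1}-x_{j+1}G_{j+1}.$$

Dominated convergence applies, since $|D_j|\le6$ and $\sum_j\langle x_j^\nu\rangle<\infty$. By independence,

$$\langle s_jx_j^\nu x_{j-1}G_{j-1}\rangle=\langle\bar z^{1+\nu}\rangle^{j-2}\langle z\bar z^\nu G\rangle\langle z^\nu s\rangle,$$

$$\langle s_jx_j^\nu x_{j+1}G_{j+1}\rangle=\langle\bar z^{1+\nu}\rangle^{j-1}\langle z^\nu\bar zs\rangle\langle zG\rangle .$$

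Summing over $j\ge2$ gives (6). As $\nu\to0$, this tends to

$$\langle zG\rangle\,\frac{\langle s\rangle-\langle\bar z\rangle\langle\bar zs\rangle}{\langle z\rangle}\ \ge\ \langle zG\rangle\langle s\rangle>0 .$$

For $\nu=1$ and a species-independent law of $z$, the factor $1-\langle\bar z^2\rangle$ cancels, leaving the stated product.

Neither positivity statement relies on the convention $k_0=0$. If the endpoint also lies on the helix, the sums include $u=0$ with $w_0=0$. This adds the term $j=1$, for which

$$D_1\to\sum_{l\ge2}x_l^2G_l-(1-x_1)x_2G_2 .$$

It lowers (6) by at most $\langle z^\nu\bar z^2s\rangle\langle zG\rangle$, which leaves both cases positive.

**Part (c).** Put $t=(\omega-S)W/2$ and $f(t)=r^4L^2(t)/4$. Suppose that $\sup|\hat H-f|\le\epsilon<\frac14\max f$.

For large $W$, the function $(\hat H-\frac12\max\hat H)_+$ is then supported in the fixed bounded set where $f\ge\frac18\max f$. It differs by at most $3\epsilon/2$ from the even function $(f-\frac12\max f)_+$. Its centroid in $t$ is therefore $O(\epsilon)$. Choose $\epsilon$ so that its modulus is below $\delta/2$.

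The product $\chi_F\chi_B$ is bounded and Lipschitz in $t$, uniformly in $W$. It is enough to control $\hat H-H$ on a grid of $O(W)$ points. Hoeffding's inequality and a union bound give $\sup|\hat H-H|\le\epsilon/2$, except with probability $CWe^{-cN}$. Part (a) gives $\sup|H-f|\le\epsilon/2$ for large $W$. ∎

### v/ Proof of Theorem 4

Let $g(y)=\langle\sin\sigma y\rangle$. The assumptions on $\sigma$ give $|g(y)|\le C\min(y,1/y)$. The Dirichlet integral gives $\int_0^\infty g(y)\,dy/y=\pi/2$.

Apply (9) with $c_{de}=\mathrm{sgn}(x_d-x_e)$ above the cut:

$$2\langle\mathcal A\rangle_h=hr^2\Big\langle\sum_{u<v}V_{uv}\,g(\lambda\tau_{uv})\Big\rangle. \tag{12}$$

**A bound independent of the cut.** Put $I_{ij}=\sum_{d\in i,\,e\in j}\zeta_d\zeta_e\mathbf 1_{x_d\le x_e}$. Pairs with $x_d>x_e$ contribute equally to $U_{ij}$ and to $\alpha_j=\sum_{d\in i,\,e\in j}\zeta_d\zeta_e\mathbf 1_{x_e>x_0}$. Hence $|U_{ij}-\alpha_j|\le2I_{ij}$. The $\alpha$'s cancel in $V_{uv}$, so

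$$|V_{uv}|\le M_{uv}=2(I_{uv}+I_{u+1,v}+I_{u,v+1}+I_{u+1,v+1}).$$

For $e\in v$ with $v\ge2$, we have $x_e\le\xi_{v-1}/\xi_1$, and this ratio is independent of the first hadron. The points $-\ln\xi_l$ form a renewal process, whose mean number of points in a unit interval is uniformly bounded. It follows that

$$\sum_v\langle I_{1v}\rangle\le C\Big\langle\sum_{d\in1}\zeta_d\,(1+|\ln\zeta_dz_1|)\Big\rangle<\infty .$$

Since $I_{2v}$ has the law of $I_{1,v-1}$, we also have $\sum_v\langle M_{1v}\rangle<\infty$.

**The two limits.** Consider $M_{uv}$, $\tau_{uv}/\xi_{u-1}$ and the value of $V_{uv}$ at $x_0=0$. They are independent of $\xi_{u-1}$, and their joint law depends only on $v-u$. Moreover, $\sum_l\langle|g(y\xi_l)|\rangle$ is bounded in $y$, by the same renewal bound. Dominated convergence in (12) gives

$$\lim_{x_0\to0}2\langle\mathcal A\rangle_h=hr^2\sum_{v\ge2}\langle V_{1v}\,\Psi(\lambda\tau_{1v})\rangle,\qquad \Psi(y)=\sum_{l\ge0}\langle g(y\xi_l)\rangle .$$

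We now use the key renewal theorem [16]. For renewal points $T_l$ with non-lattice increments of mean $1/\rho$, and a directly Riemann integrable function $\varphi$, it states that $\sum_l\langle\varphi(t-T_l)\rangle\to\rho\int\varphi$ as $t\to\infty$.

The function $\varphi(t)=g(e^t)$ qualifies, being continuous with exponentially bounded tails. Thus $\Psi(y)\to\pi\rho/2$.

The remaining sum telescopes:

$$\sum_{v=2}^{l}V_{1v}=(U_{12}-U_{22})-(U_{1,l+1}-U_{2,l+1})\to U_{12},$$

because $U_{22}=0$ and $U_{1l},U_{2l}\to1$. Since $\langle U_{12}\rangle=\kappa$, dominated convergence gives (8).

**Positivity of $\kappa$.** Choose descendants $d\in1$ and $e\in2$ with probabilities $\zeta_d$ and $\zeta_e$. The variables $y=\zeta_dz_1$ and $y'=\zeta_ez_2$ are independent, identically distributed and without atoms. Therefore

$$\kappa=\langle\mathrm{sgn}(y-\bar z_1y')\rangle-\langle\mathrm{sgn}(y-y')\rangle=2P(y<y'<y/\bar z_1).$$

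For almost every $y$, each interval immediately to its right has positive probability under the common law. Since $\bar z_1<1$, it follows that $\kappa>0$. ∎
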